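\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Grad}{\nabla}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\dx}{\,{\rm d}\vx}
\newcommand{\dy}{\,{\rm d}\vy}
\newcommand{\dt}{\,{\rm d}t}
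\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\opA}{\mathscr{A}}
\newcommand{\opB}{\mathscr{B}}
\newcommand{\opL}{\mathscr{L}}
\renewcommand{\rho}{\varrho}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newcommand{\Cweak}{C_{\rm weak}}
\newcommand{\name}[1]{\textsc{#1}}

\begin{document}

\title{A short proof of the density of wild initial data for the isentropic compressible Euler equations}
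\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros and Markfelder recently proved that, for the isentropic Euler equations with $1<\gamma\leq 1+\frac2n$, the data which admit infinitely many global weak solutions obeying the local energy inequality are dense in $L^r$ for every finite $r$. We give a short and self-contained proof of their theorem. A smooth global subsolution is obtained by convolving a single Galerkin solution with the Fej\'er kernel. It is then written as a mixture of constant rational velocities, and convex integration reduces to exchanging weight between two velocities at a time. The argument needs no measure-valued solutions, no weak-strong uniqueness and no earlier convex integration result.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The isentropic compressible Euler system}

On the torus $\T^n=\R^n/\Z^n$, $n\geq 2$, the density $\rho$ and the momentum $\vm$ of an isentropic gas obey
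\begin{equation}\label{eq:euler}
\partial_t\rho+\Div\vm=0,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\rho}\Big)+\Grad p(\rho)=0 .
\end{equation}
Throughout, the pressure and the pressure potential are
\begin{equation}\label{eq:pressure}
p(\rho)=\kappa\rho^\gamma,\qquad P(\rho)=\frac{p(\rho)}{\gamma-1},\qquad\text{where }\kappa>0,\quad 1<\gamma\leq 1+\tfrac2n .
\end{equation}
Note that $\rho P'(\rho)=P(\rho)+p(\rho)$. We write $\R^+=(0,\infty)$ and $\R_0^+=[0,\infty)$. Functions in $L^\infty(\,\cdot\,;\R^+)$ are understood to be bounded away from zero, and integrals without a domain are taken over $\T^n$.

\subsection{Admissible weak solutions}

\begin{defn}\label{defn:sol}
Let $T>0$ and $(\rho_0,\vm_0)\in L^\infty(\T^n;\R^+\times\R^n)$. We say that $(\rho,\vm)\in L^\infty((0,T)\times\T^n;\R^+\times\R^n)$ is an \emph{admissible weak solution} with this initial datum if
\begin{align}
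\int_0^T\!\!\int\big[\rho\,\partial_t\phi+\vm\cdot\Grad\phi\big]\dx\dt+\int\rho_0\,\phi(0,\cdot)\dx&=0,\label{eq:weak1}\\
\int_0^T\!\!\int\big[\vm\cdot\partial_t\vphi+\mS:\Grad\vphi+p(\rho)\Div\vphi\big]\dx\dt+\int\vm_0\cdot\vphi(0,\cdot)\dx&=0,\label{eq:weak2}\\
\int_0^T\!\!\int\big[\big(\half\tr\mS+P(\rho)\big)\partial_t\psi+\vF\cdot\Grad\psi\big]\dx\dt+\int\big(\half\tr\mS_0+P(\rho_0)\big)\psi(0,\cdot)\dx&\geq0\label{eq:weak3}
\end{align}
for all $(\phi,\vphi,\psi)\in\Cc([0,T)\times\T^n;\R\times\R^n\times\R_0^+)$, where
\begin{equation}\label{eq:constitutive}
\mS=\frac{\vm\otimes\vm}{\rho},\qquad
\mS_0=\frac{\vm_0\otimes\vm_0}{\rho_0},\qquad
\vF=\Big(\frac{|\vm|^2}{2\rho}+P(\rho)+p(\rho)\Big)\frac{\vm}{\rho}.
\end{equation}
\end{defn}

Here \eqref{eq:weak1} and \eqref{eq:weak2} express \eqref{eq:euler}, and \eqref{eq:weak3} is the local energy inequality.

\subsection{Non-uniqueness and density of wild initial data}

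\name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DS09,DS10} discovered by convex integration that some initial data have infinitely many admissible weak solutions. Such data are called \emph{wild}. Examples with non-constant regular density are due to \name{Chiodaroli}~\cite{Ch14} and \name{Feireisl}~\cite{Fe14}.

The first density theorem for wild data, by \name{Sz\'ekelyhidi}-\name{Wiedemann}~\cite{SW12}, concerns incompressible flow. For the system \eqref{eq:euler}, \name{Chen}-\name{Vasseur}-\name{Yu}~\cite{CVY21} proved density with global solutions and an inequality for the total energy only. \name{Chiodaroli}-\name{Feireisl}~\cite{CF24} obtained the local energy inequality, but on a time interval which depends on the datum. \name{Boutros}-\name{Markfelder}~\cite{BM26} removed both restrictions.

The proof in \cite{BM26} glues together two subsolutions, one built from the local strong solution and one from a dissipative measure-valued solution. They are matched by weak-strong uniqueness. Solutions are then produced by the convex integration framework of \name{Boutros}-\name{Markfelder}-\name{Titi}~\cite{BMT26}, together with the convex hull computations of \name{Markfelder}~\cite{Ma24} and their extension to three dimensions.

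Our purpose is to prove the theorem of \cite{BM26} without these ingredients. We rely on three observations.
\begin{itemize}
\item The Fej\'er kernel is non-negative and is an allowed test function for the Galerkin approximation. Convolution with it therefore turns a Galerkin solution into an exact, smooth, global solution of the Euler equations with a positive semi-definite Reynolds stress.
\item Any two velocities are joined by a vortex sheet, which conserves mass, momentum and energy. Once a subsolution is written as a mixture of constant velocities, the directions and amplitudes of all oscillations can be given by a formula.
\item If a small isotropic stress decays fast enough, the local energy inequality holds near $t=0$ without any correction of the energy flux. This keeps the modification of the datum uniformly small.
\end{itemize}
Only textbook analysis is used without proof.

\subsection{Outline of this paper}

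Sect.~\ref{sec:result} contains the statement. The convex integration is carried out in Sect.~\ref{sec:ci}, and the Galerkin solution is constructed in Sect.~\ref{sec:bb}. The two are combined in Sect.~\ref{sec:proof}. Sect.~\ref{sec:remarks} records which ideas come from earlier work.

\section{Statement of the main result}\label{sec:result}

\begin{defn}[See {\cite[Defn.~2.1]{BM26}}]\label{defn:wild}
A datum in $L^\infty(\T^n;\R^+\times\R^n)$ is \emph{wild} if, for every $T>0$, it has infinitely many admissible weak solutions on $(0,T)\times\T^n$.
\end{defn}

The following is \cite[Thm.~2.2 and Rem.~2.3]{BM26}, where $n\in\{2,3\}$.

\begin{thm}\label{thm:main}
Assume $n\geq2$ and \eqref{eq:pressure}. For every $r\in[1,\infty)$, $(\rho_0,\vm_0)\in L^r(\T^n;\R_0^+\times\R^n)$ and $\ep>0$ there is a wild datum $(\rho_{0,\ep},\vm_{0,\ep})$ such that
$$
\|\rho_{0,\ep}-\rho_0\|_{L^r}<\ep,\qquad\|\vm_{0,\ep}-\vm_0\|_{L^r}<\ep .
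$$
The infinitely many solutions can be chosen with
\begin{equation}\label{eq:regularity}
\rho\in C^\infty([0,T]\times\T^n;\R^+),\qquad\vm\in\Cweak([0,T];L^2(\T^n;\R^n)).
\end{equation}
\end{thm}

\section{Convex integration}\label{sec:ci}

\subsection{Preliminaries}

In this section a density $\rho\in C^\infty([0,\infty)\times\T^n;\R^+)$ is fixed. The unknown is $z=(\vm,\mS,\vF)$, with values in $\sZ:=\R^n\times{\rm Sym}(n)\times\R^n$. We consider the linear system
\begin{equation}\label{eq:lin}
\partial_t\rho+\Div\vm=0,\quad
\partial_t\vm+\Div\mS+\Grad p(\rho)=0,\quad
\partial_t\big(\half\tr\mS+P(\rho)\big)+\Div\vF\leq0 .
\end{equation}
Its \emph{weak form with initial value $(\vm_0,\mS_0,\vF_0)$} is \eqref{eq:weak1}-\eqref{eq:weak3} for all $T>0$, with $\rho_0=\rho(0,\cdot)$ and without \eqref{eq:constitutive}. The unknown enters \eqref{eq:lin} only through $\opA=(\opA_1,\opA_2,\opA_3)$, where
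$$
\opA_1z=\Div\vm,\qquad\opA_2z=\partial_t\vm+\Div\mS,\qquad\opA_3z=\half\partial_t\tr\mS+\Div\vF .
$$
To a velocity $\vv\in\R^n$ we associate the smooth $\sZ$-valued function of $(t,\vx)$
$$
\Phi_\vv:=\rho\,\Big(\vv,\ \vv\otimes\vv,\ \big(\half|\vv|^2+P'(\rho)\big)\vv\Big).
$$
For a velocity field $\vu$, we let $\Phi_\vu$ be the function $(t,\vx)\mapsto\Phi_{\vu(t,\vx)}(t,\vx)$. The relations \eqref{eq:constitutive} for $\mS$ and $\vF$ then say that $z=\Phi_\vu$ with $\vu=\vm/\rho$.

\begin{defn}\label{defn:sub}
Let $I=[0,\infty)$ or $I=(0,\infty)$. A \emph{subsolution on $I$} is a family $\lambda=(\lambda_\vv)_{\vv\in\Q^n}$ of smooth non-negative functions on $I\times\T^n$ with the following properties.
\begin{enumerate}
\item For each $T$, all but finitely many $\lambda_\vv$ vanish for $t\leq T$. Moreover $\sum_\vv\lambda_\vv=1$.
\item At each point, the vectors $(1,\Phi_\vv)$ with $\lambda_\vv>0$ span $\R\times\sZ$.
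\item The function $z[\lambda]:=\sum_\vv\lambda_\vv\Phi_\vv$ satisfies \eqref{eq:lin}.
\end{enumerate}
\end{defn}

We regard $\lambda$ as a function with values in $\ell^2(\Q^n)$, whose standard basis we denote by $(e_\vv)$. The aim is to drive $\lambda$ to a function of the form $e_{\vu(t,\vx)}$.

\subsection{Exchanging weight between two velocities}

\begin{lemma}\label{lemma:operator}
There is a homogeneous differential operator $\opL$ of order six with constant coefficients, acting on $\sZ$-valued functions of $(t,\vx)$, such that $\opA\opL=0$, and $\opL z=\Delta^3z$ whenever $\opA z=0$. Here $\Delta$ is the spatial Laplacian.
\end{lemma}

\begin{proof}
Put
$$
\opB_1f=(\Grad f,0,0),\qquad
\opB_2\vf=\big(0,\Grad\vf+(\Grad\vf)^\top-(\Div\vf)\id,0\big),\qquad
\opB_3f=(0,0,\Grad f).
$$
Then $\opA_j\opB_j=\Delta$, and $\opA_i\opB_j=0$ for $i<j$. Hence $\Pi_j:=\Delta-\opB_j\opA_j$ satisfies $\opA_j\Pi_j=0$, and $\opA_i\Pi_j=\Delta\opA_i$ for $i<j$. On the kernel of $\opA$, which is invariant under $\Delta$, each $\Pi_j$ acts as $\Delta$. Take $\opL:=\Pi_3\Pi_2\Pi_1$.
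\end{proof}

\begin{lemma}\label{lemma:step}
Let $\lambda$ be a subsolution on $I$, let $\va\neq\vb$ in $\Q^n$, and let $\chi\in\Cc(I;[0,1])$. Choose $\vxi\in\Z^n\setminus\{0\}$ orthogonal to $\va-\vb$, and set
$$
\theta:=2\pi\vxi\cdot(\vx-t\va),\qquad\alpha:=\half\chi(t)\lambda_\va\lambda_\vb .
$$
For all large $N\in\N$ there is a subsolution $\lambda'$ on $I$ such that
\begin{enumerate}
\item $\lambda'=\lambda$ for $t\notin\supp\chi$, and $\{\lambda'_\vv>0\}=\{\lambda_\vv>0\}$ for every $\vv$;
\item $\opA z[\lambda']=\opA z[\lambda]$;
\item $\lambda'=\lambda+\alpha\cos(N\theta)(e_\va-e_\vb)+O(1/N)$, uniformly on $I\times\T^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\vxi$ exists because $n\geq2$ and $\va-\vb$ is rational. Let $c:=\vxi\cdot\va=\vxi\cdot\vb$. Every value $\widehat z=(\vm,\mS,\vF)$ of the function $\Phi_\va-\Phi_\vb$ satisfies
$$
\vm\cdot\vxi=0,\qquad\mS\vxi=c\,\vm,\qquad\vF\cdot\vxi=\tfrac c2\tr\mS .
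$$
So the plane wave $\widehat z\cos(N\theta)$ lies in the kernel of $\opA$, and $\opL$ multiplies it by $-(2\pi N|\vxi|)^6$. Define
$$
z_N:=-(2\pi N|\vxi|)^{-6}\,\opL\big[\alpha\cos(N\theta)(\Phi_\va-\Phi_\vb)\big],
$$
so that $\opA z_N=0$. In the Leibniz expansion, the terms in which all six derivatives fall on the cosine are the same as for a constant amplitude. The other terms carry at most five powers of $N$. Therefore
$$
z_N=\alpha\cos(N\theta)(\Phi_\va-\Phi_\vb)+\zeta_N,
$$
where $\zeta_N$ is smooth, vanishes for $t\notin\supp\chi$, and is uniformly $O(1/N)$.

It remains to absorb $\zeta_N$ into the weights. By Defn.~\ref{defn:sub}~(b), the smooth matrix $G:=\sum_\vv\lambda_\vv(1,\Phi_\vv)\otimes(1,\Phi_\vv)$ is positive definite. The functions $k_\vv:=(1,\Phi_\vv)\cdot G^{-1}(0,\zeta_N)$ satisfy
$$
\sum_\vv k_\vv\lambda_\vv(1,\Phi_\vv)=(0,\zeta_N).
$$
They are uniformly $O(1/N)$ for the finitely many $\vv$ which occur at times in $\supp\chi$. Set
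$$
\lambda':=\lambda+\alpha\cos(N\theta)(e_\va-e_\vb)+\sum_\vv k_\vv\lambda_\vv e_\vv .
$$
Then $\sum_\vv\lambda'_\vv=1$ and $z[\lambda']=z[\lambda]+z_N$. Since $0\leq\alpha\leq\half\min\{\lambda_\va,\lambda_\vb\}$, we have $|\lambda'_\vv-\lambda_\vv|\leq\frac34\lambda_\vv$ for all $\vv$ once $N$ is large. All assertions follow.
\end{proof}

\subsection{The iteration}

For a Borel probability measure $\mu$ on $I$, let $H_\mu:=L^2(I\times\T^n,\mu\otimes{\rm d}\vx;\ell^2(\Q^n))$. Every subsolution has norm at most $1$ in $H_\mu$. The next lemma will give the initial datum when $\mu$ is a Dirac mass, and the solutions when ${\rm d}\mu=e^{-t}\dt$.

\begin{lemma}\label{lemma:iteration}
Let $\lambda^1$ be a subsolution on $I$, and let $\chi_k\in\Cc(I;[0,1])$ converge to $1$ $\mu$-a.e. Then there are subsolutions $\lambda^{k+1}$, obtained from $\lambda^k$ by Lemma~\ref{lemma:step} with $\chi=\chi_k$, and a measurable $\vu:I\times\T^n\to\Q^n$ such that
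$$
\lambda^k\to e_\vu\ \text{ in }H_\mu,\qquad\lambda^1_{\vu(t,\vx)}(t,\vx)>0\quad\mu\otimes{\rm d}\vx\text{-a.e.}
$$
The limit $e_\vu$ can be placed in any prescribed weak neighbourhood of $\lambda^1$ in $H_\mu$.
\end{lemma}

\begin{proof}
The neighbourhood contains a set $\{\lambda:|\langle\lambda-\lambda^1,g\rangle|\leq1\text{ for }g\in\mathcal G\}$ with $\mathcal G\subset H_\mu$ finite. Let $(\va_k,\vb_k)$ run through all pairs of distinct rational vectors, each pair appearing infinitely often. Apply Lemma~\ref{lemma:step} to $\lambda^k,\va_k,\vb_k,\chi_k$, and call the result $\lambda^{k+1}=\lambda^k+d_k$.

We use the Riemann-Lebesgue lemma in $\vx$ for each fixed $t$, and then dominated convergence. As $N\to\infty$, they show that $d_k\rightharpoonup0$ in $H_\mu$ and $\|d_k\|^2\to\|\alpha\|^2$, where scalar functions are measured in $L^2(\mu\otimes{\rm d}\vx)$. So we can fix $N$ such that
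\begin{align}
|\langle d_k,g\rangle|&\leq2^{-k}\qquad\text{for all }g\in\mathcal G\cup\{\lambda^1,\dots,\lambda^k\},\label{eq:orth}\\
\|d_k\|&\geq\half\big\|\chi_k\lambda^k_{\va_k}\lambda^k_{\vb_k}\big\|-2^{-k}.\label{eq:gain}
\end{align}
For $l>k$, \eqref{eq:orth} gives $|\langle\lambda^l-\lambda^k,\lambda^k\rangle|\leq2^{1-k}$, and hence
$$
0\leq\|\lambda^l-\lambda^k\|^2\leq\|\lambda^l\|^2-\|\lambda^k\|^2+2^{2-k}.
$$
This shows first that the bounded sequence $\|\lambda^k\|$ converges, and then that $(\lambda^k)$ is a Cauchy sequence. By \eqref{eq:orth}, its limit $\lambda^\infty$ lies in the prescribed neighbourhood.

In particular $\|d_k\|\to0$. Passing to the limit in \eqref{eq:gain} along the indices with $(\va_k,\vb_k)=(\va,\vb)$, we find $\lambda^\infty_\va\lambda^\infty_\vb=0$ a.e., for all $\va\neq\vb$. By Lemma~\ref{lemma:step}~(a), each $\lambda^k_\vv$ vanishes wherever $\lambda^1_\vv$ does. The same is thus true a.e.\ for $\lambda^\infty_\vv$, and Defn.~\ref{defn:sub}~(a) yields $\sum_\vv\lambda^\infty_\vv=1$. So at almost every point one weight equals $1$ and the others vanish.
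\end{proof}

\subsection{Existence of infinitely many admissible weak solutions}

\begin{prop}\label{prop:wild}
Let $\lambda$ be a subsolution on $[0,\infty)$. Then there is a measurable $\vu_*:\T^n\to\Q^n$, with $\lambda_{\vu_*(\vx)}(0,\vx)>0$ for a.e.\ $\vx$, such that $(\rho(0,\cdot),\rho(0,\cdot)\vu_*)$ is wild. The solutions can be chosen to satisfy \eqref{eq:regularity}.
\end{prop}

\begin{proof}
All weights below vanish wherever the corresponding weight of $\lambda$ does. On each bounded time interval only a fixed finite set of velocities therefore occurs. In particular all states are uniformly bounded there, and $L^2$ convergence of the weights implies $L^2$ convergence of the states.

\emph{The datum.} Apply Lemma~\ref{lemma:iteration} to $\lambda$, with $\mu$ the Dirac mass at $0$ and with cut-offs satisfying $\chi_k(0)=1$ and $\supp\chi_k\subset[0,1/k)$. We obtain $\vu_*$ with
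$$
z[\lambda^k](0,\cdot)\to z_*:=\Phi_{\vu_*}(0,\cdot)\qquad\text{in }L^2(\T^n).
$$
For $t\geq1/k$ the sequence does not change after its $k$-th term. It thus converges pointwise for $t>0$ to a subsolution $\widetilde\lambda$ on $(0,\infty)$. Each $z[\lambda^k]$ satisfies the weak form of \eqref{eq:lin} with initial value $z[\lambda^k](0,\cdot)$. By dominated convergence, $z[\widetilde\lambda]$ satisfies it with initial value $z_*$.

\emph{The solutions.} Apply Lemma~\ref{lemma:iteration} to $\widetilde\lambda$, with ${\rm d}\mu=e^{-t}\dt$ and with cut-offs in $\Cc((0,\infty);[0,1])$ which tend to $1$ pointwise. The state of each iterate differs from $z[\widetilde\lambda]$ by a smooth element of the kernel of $\opA$ with compact support in $\{t>0\}$. So it satisfies the weak form with the same initial value $z_*$, and so does the limit $\Phi_\vu$. This means that $(\rho,\rho\vu)$ is an admissible weak solution with datum $(\rho(0,\cdot),\rho(0,\cdot)\vu_*)$ on every interval $(0,T)$.

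By \eqref{eq:weak2}, for each smooth $\vphi=\vphi(\vx)$ the function $t\mapsto\int\rho\vu\cdot\vphi\dx$ agrees a.e.\ with a locally Lipschitz function. Since $\rho\vu$ is bounded on $(0,T)\times\T^n$, it has a representative in $\Cweak([0,T];L^2)$.

\emph{Their number.} Fix $T>0$ and restrict all functions to $(0,T)\times\T^n$. By the last assertion of Lemma~\ref{lemma:iteration}, $\widetilde\lambda$ lies in the weak closure of the set of all limits $e_\vu$. If this set were finite, it would be weakly closed and would contain $\widetilde\lambda$. This is impossible, since by Defn.~\ref{defn:sub}~(b) at least two weights of $\widetilde\lambda$ are positive at every point.
\end{proof}

\subsection{Subsolutions with prescribed stress and energy flux}

We now show that a positive definite Reynolds stress $R$ and an arbitrary additional energy flux $\vh$ can be realised by a mixture of velocities.

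\begin{prop}\label{prop:moments}
Let $\ov\vu$, $\vh$ be smooth vector fields on $[0,\infty)\times\T^n$, and let $R$ be a smooth field of symmetric positive definite matrices. Suppose that
\begin{equation}\label{eq:zbar}
\ov z:=\Phi_{\ov\vu}+\big(0,\ R,\ \half(\tr R)\ov\vu+R\ov\vu+\vh\big)
\end{equation}
satisfies \eqref{eq:lin}, and that for some $\eta>0$
\begin{equation}\label{eq:small}
\vh=0\quad\text{and}\quad(n+2)R<\eta^2\rho\,\id\qquad\text{at }t=0 .
\end{equation}
Then there is a subsolution $\lambda$ on $[0,\infty)$ with $z[\lambda]=\ov z$, such that $|\vv-\ov\vu(0,\vx)|<\eta$ whenever $\lambda_\vv(0,\vx)>0$.
\end{prop}

\begin{proof}
Fix $y=(t,\vx)$. Let $B_y:=\R^n$ if $t>0$, and $B_y:=\{\vv:|\vv-\ov\vu(y)|<\eta\}$ if $t=0$. Let $\mathcal C_y$ be the convex cone generated by the vectors $(1,\Phi_\vv(y))$ with $\vv\in B_y\cap\Q^n$. We claim that $(1,\ov z(y))$ is an interior point of $\mathcal C_y$. In proving this we evaluate all functions at $y$.

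If the claim fails, there is a linear functional $L\neq0$ on $\R\times\sZ$ with $L\geq0$ on $\mathcal C_y$ and $L(1,\ov z)\leq0$. Write
$$
f(\vv):=L(1,\Phi_\vv)=c_0+\vc_1\cdot\vv+C_2:\vv\otimes\vv+\big(\half|\vv|^2+P'(\rho)\big)\vc_3\cdot\vv
$$
with $C_2$ symmetric. This polynomial is not identically zero, and it is non-negative on $B_y$ by continuity. We have $\vc_3\cdot\vh=0$. Indeed, for $t=0$ we have $\vh=0$. For $t>0$ the polynomial is non-negative on all of $\R^n$, which forces $\vc_3=0$.

Let $\nu$ be the uniform probability measure on the ellipsoid
$$
\big\{\ov\vu+\big((n+2)R/\rho\big)^{1/2}\vw:\ |\vw|<1\big\},
$$
which lies in $B_y$ by \eqref{eq:small}. It has mean $\ov\vu$, covariance $R/\rho$ and vanishing centred third moments. Consequently $\int_{\R^n}\Phi_\vv\,{\rm d}\nu(\vv)=\ov z-(0,0,\vh)$, and we get $L(1,\ov z)=\int_{\R^n} f\,{\rm d}\nu>0$. This contradiction proves the claim.

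Since $\mathcal C_y$ has interior points, its generators contain a basis of $\R\times\sZ$. After subtracting a small multiple of the sum of these basis vectors, $(1,\ov z(y))$ is still in $\mathcal C_y$. So $(1,\ov z(y))$ is a finite non-negative combination of generators in which every basis vector has a positive coefficient.

For $y'$ near $y$, keep the other coefficients fixed and solve for those of the basis. This gives smooth weights $\lambda^y_\vv\geq0$ on a neighbourhood of $y$ which satisfy $\sum_\vv\lambda^y_\vv(1,\Phi_\vv)=(1,\ov z)$ and Defn.~\ref{defn:sub}~(b). If the neighbourhood is small, the finitely many velocities used lie in $B_{y'}$ for each of its points $y'$. Combining the families $\lambda^y$ by a locally finite smooth partition of unity on $[0,\infty)\times\T^n$, we obtain $\lambda$.
\end{proof}

\section{Building blocks for the subsolution}\label{sec:bb}

Let $\rho_0\in C^\infty(\T^n;\R^+)$, let $\vu_0$ be an $\R^n$-valued trigonometric polynomial, and put $E_0:=\int\big(\half\rho_0|\vu_0|^2+P(\rho_0)\big)\dx$. We denote by $W_M$ the finite-dimensional space of $\R^n$-valued trigonometric polynomials of degree at most $M$ in each variable. We assume $M$ so large that $\vu_0\in W_M$.

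\subsection{Galerkin solutions}

\begin{prop}\label{prop:galerkin}
There are $\sigma\in C^\infty([0,\infty)\times\T^n;\R^+)$ and $\vw\in C^\infty([0,\infty);W_M)$ with initial values $\rho_0$ and $\vu_0$, such that $\partial_t\sigma+\Div(\sigma\vw)=0$ and, for all $t\geq0$,
\begin{gather}
\int\big[\partial_t(\sigma\vw)+\Div(\sigma\vw\otimes\vw)+\Grad p(\sigma)\big]\cdot\vphi\dx=0\qquad\text{for all }\vphi\in W_M,\label{eq:galerkin}\\
\int\big(\half\sigma|\vw|^2+P(\sigma)\big)\dx=E_0 .\label{eq:galerkin-energy}
\end{gather}
\end{prop}

\begin{proof}
We use Lagrangian variables. For $(Y,s,\vw)$ in the Banach space $C(\T^n;\R^n)\times C(\T^n)\times W_M$, put $X(\vy):=\vy+Y(\vy)$ and consider
\begin{gather*}
\dot Y=\vw\circ X,\qquad\dot s=-(\Div\vw)\circ X,\\
\int\rho_0\,\big[\big(\dot\vw+(\vw\cdot\Grad)\vw\big)\cdot\vphi\big]\circ X\dy=\int\rho_0\,\kappa e^{(\gamma-1)s}(\Div\vphi)\circ X\dy\qquad\text{for all }\vphi\in W_M,
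\end{gather*}
with initial value $(0,\log\rho_0,\vu_0)$. The quadratic form $b_Y(\vphi):=\int\rho_0|\vphi\circ X|^2\dy$ on $W_M$ is positive definite for $Y$ in an open set containing $0$. On that set the last equation determines $\dot\vw$, and we have an ordinary differential equation with smooth right-hand side. Let $[0,T_*)$ be the maximal interval of existence.

The field $\vw$ is smooth in $(t,\vx)$ and $X$ is its flow. So $\sigma:=e^s\circ X^{-1}$ is the smooth positive solution of $\partial_t\sigma+\Div(\sigma\vw)=0$ with initial value $\rho_0$, and $\int\rho_0\,f\circ X\dy=\int\sigma f\dx$ for continuous $f$. The last equation thus reads
$$
\int\sigma\big(\partial_t\vw+(\vw\cdot\Grad)\vw\big)\cdot\vphi\dx=\int p(\sigma)\Div\vphi\dx ,
$$
which is \eqref{eq:galerkin}. The choice $\vphi=\vw$ gives \eqref{eq:galerkin-energy}, since $\frac{\rm d}{{\rm d}t}\int P(\sigma)\dx=-\int p(\sigma)\Div\vw\dx$.

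Next we show that for some $c>0$
\begin{equation}\label{eq:coercive}
b_{Y(t)}(\vphi)=\int\sigma(t,\cdot)|\vphi|^2\dx\geq c\,\|\vphi\|_{L^2}^2\qquad\text{for all }t<T_*,\ \vphi\in W_M .
\end{equation}
Otherwise $\int\sigma(t_k,\cdot)|\vphi_k|^2\dx\to0$ for some times $t_k$ and unit vectors $\vphi_k\in W_M$. By \eqref{eq:galerkin-energy} we may assume that $\sigma(t_k,\cdot)\rightharpoonup\sigma_*\geq0$ in $L^\gamma$, and that $\vphi_k\to\vphi\neq0$ uniformly. Then $\int\sigma_*|\vphi|^2\dx=0$. A non-zero trigonometric polynomial vanishes only on a null set, so $\sigma_*=0$. This contradicts $\int\sigma_*\dx=\int\rho_0\dx$.

By \eqref{eq:galerkin-energy} and \eqref{eq:coercive}, $\vw$ is bounded in $W_M$, so $\dot Y$ and $\dot s$ are bounded. If $T_*$ were finite, then $s$ would be bounded, and hence by \eqref{eq:coercive} also $\dot\vw$. The solution would have a limit at $T_*$, at which $b_Y$ is still positive definite, and could be continued. Hence $T_*=\infty$.
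\end{proof}

\subsection{Convolution with the Fej\'er kernel}

The Fej\'er kernel
$$
K(\vx):=\prod_{j=1}^n\frac1{M+1}\Big(\frac{\sin((M+1)\pi x_j)}{\sin(\pi x_j)}\Big)^2
$$
is a non-negative trigonometric polynomial of degree $M$ in each variable, with integral $1$. By Fej\'er's theorem, $K\ast f\to f$ uniformly as $M\to\infty$ for every $f\in C(\T^n)$. With $(\sigma,\vw)$ from Prop.~\ref{prop:galerkin}, we define the smooth functions
\begin{align*}
\rho&:=K\ast\sigma>0,&D&:=K\ast p(\sigma)-p(\rho),\\
\ov\vu&:=\rho^{-1}K\ast(\sigma\vw),&R_0&:=K\ast(\sigma\vw\otimes\vw)-\rho\,\ov\vu\otimes\ov\vu+D\,\id .
\end{align*}

\begin{lemma}\label{lemma:fejer}
On $[0,\infty)\times\T^n$ we have $D\geq0$, $R_0\geq0$ and
\begin{gather}
\partial_t\rho+\Div(\rho\ov\vu)=0,\qquad
\partial_t(\rho\ov\vu)+\Div(\rho\,\ov\vu\otimes\ov\vu+R_0)+\Grad p(\rho)=0,\label{eq:reynolds}\\
\int\big(\half\rho|\ov\vu|^2+\half\tr R_0+P(\rho)\big)\dx=E_0-\Big(\frac1{\gamma-1}-\frac n2\Big)\int D\dx .\label{eq:total}
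\end{gather}
At $t=0$, $(\rho,\ov\vu,D,R_0)\to(\rho_0,\vu_0,0,0)$ uniformly as $M\to\infty$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $D\geq0$. The matrix $(R_0-D\id)/\rho$ at $(t,\vx)$ is the covariance of $\vw(t,\vy)$ under the probability measure $K(\vx-\vy)\sigma(t,\vy)\dy/\rho(t,\vx)$. So $R_0\geq0$.

The first equation in \eqref{eq:reynolds} is the convolution of the continuity equation with $K$. The second is \eqref{eq:galerkin} with $\vphi$ equal to $K(\vx-\cdot)$ times a constant vector. The integrand on the left of \eqref{eq:total} equals
$$
K\ast\big(\half\sigma|\vw|^2+P(\sigma)\big)+\Big(\frac n2-\frac1{\gamma-1}\Big)D,
$$
so \eqref{eq:total} follows from \eqref{eq:galerkin-energy}. The last assertion follows from Fej\'er's theorem, because $(\sigma,\vw)(0,\cdot)=(\rho_0,\vu_0)$ does not depend on $M$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

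\subsection{Reduction to smooth data}

\begin{thm}\label{thm:smooth}
Let $\rho_0\in C^\infty(\T^n;\R^+)$, let $\vu_0$ be an $\R^n$-valued trigonometric polynomial, and let $\eta>0$. There is a wild datum $(\rho_*,\rho_*\vu_*)$ with
$$
\|\rho_*-\rho_0\|_{L^\infty}\leq\eta,\qquad\|\vu_*-\vu_0\|_{L^\infty}\leq2\eta ,
$$
whose solutions can be chosen to satisfy \eqref{eq:regularity}.
\end{thm}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Smooth pairs $(\rho_0,\vm_0)$ with $\rho_0>0$ are dense in $L^r(\T^n;\R_0^+\times\R^n)$. For such a pair, $\vm_0/\rho_0$ is a uniform limit of trigonometric polynomials. We may therefore assume that $\vm_0=\rho_0\vu_0$ with $\rho_0,\vu_0$ as in Thm.~\ref{thm:smooth}. As $\eta\to0$, the wild data given by that theorem converge to $(\rho_0,\vm_0)$ in $L^\infty$, and hence in $L^r$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:smooth}}

\subsubsection{Step 1: Definition of $R$}

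Take $\rho,\ov\vu,D,R_0$ from Lemma~\ref{lemma:fejer}, and set
$$
\beta(t):=\Big(\frac{2}{n(\gamma-1)}-1\Big)\int D(t,\cdot)\dx .
$$
Since $\gamma\leq1+\frac2n$, we have $\beta\geq0$. By the last assertion of Lemma~\ref{lemma:fejer}, we can fix $M$ large and $\delta>0$ small such that at $t=0$
\begin{equation}\label{eq:choice}
|\rho-\rho_0|<\eta,\qquad|\ov\vu-\vu_0|<\eta,\qquad(n+2)\big(R_0+(\beta+\delta)\id\big)<\eta^2\rho\,\id .
\end{equation}
For a parameter $\tau>0$, to be chosen in Step 2, define
$$
R:=R_0+\big(\beta(t)+\delta e^{-t/\tau}\big)\id,\qquad
E:=\half\rho|\ov\vu|^2+\half\tr R+P(\rho).
$$
Then $R$ is positive definite. The added term does not depend on $\vx$, so \eqref{eq:reynolds} holds with $R$ in place of $R_0$. By \eqref{eq:total},
\begin{equation}\label{eq:decay}
\int E(t,\cdot)\dx=E_0+\tfrac n2\,\delta e^{-t/\tau}.
\end{equation}

\subsubsection{Step 2: Definition of $\vh$}

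For any $\vh$, the state $\ov z$ in \eqref{eq:zbar} satisfies the two equations in \eqref{eq:lin}. The inequality in \eqref{eq:lin} becomes
$$
g+\Div\vh\leq0,\qquad\text{where }g:=\partial_tE+\Div\big((E+p(\rho))\ov\vu+R\ov\vu\big).
$$
By \eqref{eq:decay}, the mean $\ov g(t):=\int g(t,\cdot)\dx$ is negative. The functions $\rho,\ov\vu,R_0,\beta$ and $R(0,\cdot)$ do not depend on $\tau$. Hence
$$
g(0,\cdot)=g_0-\frac{n\delta}{2\tau}
$$
with a smooth function $g_0$ independent of $\tau$. Fix $\tau$ so small that $g(0,\cdot)<0$. By continuity, $g\leq0$ on $[0,t_1]\times\T^n$ for some $t_1>0$.

Choose a smooth $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega=1$ on $[t_1,\infty)$, and put
$$
\vh:=-\omega(t)\,\Grad\Delta^{-1}(g-\ov g).
$$
This field is smooth and vanishes at $t=0$. It satisfies
$$
g+\Div\vh=(1-\omega)g+\omega\,\ov g\leq0\qquad\text{on }[0,\infty)\times\T^n .
$$

\subsubsection{Step 3: The wild datum}

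We have shown that $\ov z$ solves \eqref{eq:lin}. Condition \eqref{eq:small} follows from \eqref{eq:choice} and $\vh(0,\cdot)=0$. Props.~\ref{prop:moments} and \ref{prop:wild} now give a wild datum $(\rho_*,\rho_*\vu_*)$ with $\rho_*=\rho(0,\cdot)$ and $|\vu_*-\ov\vu(0,\cdot)|<\eta$ a.e., whose solutions satisfy \eqref{eq:regularity}. The required estimates follow from \eqref{eq:choice}. \qed

\section{Comparison with \cite{BM26} and further remarks}\label{sec:remarks}

Thm.~\ref{thm:main} is due to \name{Boutros}-\name{Markfelder}, and several features of their proof are kept here. These are the use of Jensen's inequality on a mollified solution (see also \cite{SW12,CVY21}), the spatially constant and exponentially decaying correction of the stress, the way the bound on $\gamma$ enters, and the Poisson equation for the energy flux. Treating the energy flux as an unknown goes back to \name{Gebhard}-\name{Kolumb\'an}~\cite{GK22} and \name{Markfelder}~\cite{Ma24}. Enforcing the local energy inequality for a short time by a rapidly decreasing function of $t$ is a device from \cite{Ch14,Fe14}.

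Localised plane waves, and the construction of wild data by iterating near one time slice, come from \cite{DS09,DS10}. Obtaining strong convergence from almost orthogonal increments is a standard argument in convex integration. Solutions with finitely many states were first constructed for compressible flow by \name{Luo}-\name{Xie}-\name{Xin}~\cite{LXX16}; see also \name{Abbatiello}-\name{Feireisl}~\cite{AF26}. The duality with non-negative polynomials in Prop.~\ref{prop:moments} is classical in moment problems, see e.g.\ \name{Junk}~\cite{Ju00}. Prop.~\ref{prop:galerkin} is an inviscid version of the Faedo-Galerkin scheme in \cite{FNP01}. For incompressible flow, \name{Demmel}-\name{Wiedemann}~\cite{DW26} recently gave a self-contained construction of solutions satisfying the inequality for the total energy. They also start from Galerkin approximations, but pass to a measure-valued limit.

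The simplification comes from three places. Lemma~\ref{lemma:fejer} replaces the measure-valued solution, its mollification and the removal of vacuum. The choice of $\tau$ and $\omega$ replaces the strong solution, weak-strong uniqueness, the quantitative comparison of energy fluxes and the gluing of two subsolutions. The iteration on weights in Sect.~\ref{sec:ci} replaces the framework of \cite{BMT26} and the explicit convex hull computations.

\begin{rem}
The proof gives slightly more than Thm.~\ref{thm:main}. By Thm.~\ref{thm:smooth}, continuous data with positive density are uniform limits of wild data. The solutions are defined on all of $[0,\infty)$, and their velocities take finitely many values on each bounded time interval. The restriction $\gamma\leq1+\frac2n$ is used only to ensure $\beta\geq0$, and we make no claim for larger $\gamma$.
\end{rem}

\end{document}
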